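\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\lambda_1}

\title{\bf Positive eigenfunctions and the maximum principle in unbounded
domains: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berestycki and Rossi proved that, in an unbounded $C^{1,1}$ domain, the
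Dirichlet eigenvalues of an elliptic operator that have a positive
eigenfunction fill the half-line $(-\infty,\la]$. We give a short proof, under
the same hypotheses, which relies only on the classical maximum principle and
on $W^{2,p}$ theory. No Harnack inequality and no spectral theory in bounded
domains is assumed. We also give short proofs of their criterion for the
maximum principle and of their comparison of three generalized principal
eigenvalues.
\end{abstract}

\medskip

{\em MSC 2020: }Primary 35J15; Secondary 35B09, 35B50, 35P15.

{\em Keywords: }Unbounded domains, generalized principal eigenvalue, positive
solutions, maximum principle, barriers.

\tableofcontents

\section{Definitions and main results}

\subsection{Introduction}

How much elliptic theory does it take to construct a positive Dirichlet
eigenfunction in an unbounded domain? How much is needed to decide whether the
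maximum principle holds there? The purpose of this note is to show that very
little is required in either case.

For a general operator $L$ and a general smooth unbounded domain,
H.~Berestycki and L.~Rossi \cite{BR} showed that a positive Dirichlet
eigenfunction with eigenvalue $\lambda$ exists exactly when $\lambda$ does not
exceed the generalized principal eigenvalue $\la$. The statement without
boundary condition was known before (see S.~Agmon \cite{Agmon}), and, as
reported in \cite{BR}, Y.~Furusho and Y.~Ogura \cite{FO} had treated exterior
domains.

The proof in \cite{BR} rests on two substantial results. The first is the
theory of H.~Berestycki, L.~Nirenberg and S.~R.~S.~Varadhan \cite{BNV} for
bounded non-smooth domains, which provides approximate eigenfunctions. The
second is the boundary Harnack inequality, or Carleson estimate, of
H.~Berestycki, L.~Caffarelli and L.~Nirenberg \cite{BCN}, which keeps them
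bounded near $\partial\Om$. Boundary Harnack inequalities play the same role in
the later extensions \cite{Rossi, Bisterzo}. D.~De~Silva and O.~Savin
\cite{DS} gave a short derivation of the Carleson estimate, but it takes the
Krylov--Safonov estimates \cite{KS} as its starting point.

Here we use none of these results. The approximate eigenfunctions come from a
single monotone iteration, and they are bounded, in the interior and at the
boundary at once, by means of an explicit barrier. We then apply the same
elementary tools to the two other principal theorems of \cite{BR}, which
concern the maximum principle and the relations between the generalized
principal eigenvalues.

\subsection{Hypotheses and definitions}

The setting is that of \cite{BR}. Let $\Om\subset\R^N$ be a domain, and let
$$Lu=a_{ij}(x)\partial_{ij}u+b_i(x)\partial_iu+c(x)u.$$
The matrix $a=(a_{ij})$ is symmetric, continuous on $\ol\Om$ and positive
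definite at each point of $\ol\Om$, and $b_i,c\in L^\infty_\loc(\ol\Om)$. We
call $\Om$ {\em smooth} if it is of class $C^{1,1}$; the case $\Om=\R^N$ is
included. Nothing is assumed to be uniform at infinity. We call $L$
{\em self-adjoint} if $Lu=\partial_i(a_{ij}\partial_ju)+cu$. Equations and
differential inequalities are understood almost everywhere.

\begin{definition}\label{def:l}
With $\phi$ ranging over $W^{2,N}_\loc(\Om)$, set
\begin{align*}
\la&:=\sup\{\lambda\ :\ \exists\,\phi>0,\ (L+\lambda)\phi\le0\text{ in }\Om\},\\
\la'&:=\inf\{\lambda\ :\ \exists\,\phi>0,\ \sup\phi<\infty,\
(L+\lambda)\phi\ge0\text{ in }\Om,\ \phi\to0\text{ on }\partial\Om\},\\
\la''&:=\sup\{\lambda\ :\ \exists\,\phi,\ \inf\phi>0,\
(L+\lambda)\phi\le0\text{ in }\Om\}.
\end{align*}
Here $\sup\emptyset=-\infty$, $\inf\emptyset=+\infty$, and the boundary
condition means that $\phi(x)\to0$ as $x\to\xi$, for each $\xi\in\partial\Om$.
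\end{definition}

\begin{definition}
For smooth $\Om$, let $X$ be the space of functions which belong to
$W^{2,p}_\loc(\ol\Om)$ for all $p<\infty$ and vanish on $\partial\Om$. We
denote by $\mathcal E$ the set of $\lambda\in\R$ for which $(L+\lambda)v=0$ has
a solution $v\in X$ that is positive in $\Om$.
\end{definition}

\begin{definition}\label{def:MP}
The {\em maximum principle} (MP) holds for $L$ in $\Om$ if the conditions
$$u\in W^{2,N}_\loc(\Om),\quad Lu\ge0,\quad \sup_\Om u<\infty,\quad
\limsup_{x\to\xi}u(x)\le0\ \ \forall\xi\in\partial\Om$$
imply that $u\le0$ in $\Om$.
\end{definition}

\subsection{Statement of the main results}

The three theorems below are due to Berestycki and Rossi, and are stated in
their original generality. Our contribution lies in the proofs. The first
theorem is our main concern.

\begin{theorem}[{\cite[Theorem 1.4]{BR}}]\label{thm:E}
For every smooth unbounded domain $\Om$, one has $\mathcal E=(-\infty,\la]$.
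\end{theorem}

As in \cite{Agmon,BR}, the eigenfunction is a limit of normalized solutions of
equations whose sources move off to infinity. We add to the equation an
absorption term which acts only where $u>1$. It makes the equation solvable
with no spectral information, and it disappears in the limit. The cases
$\lambda<\la$ and $\lambda=\la$ are then covered by one construction.

The bound needed to pass to the limit is Lemma \ref{lem:H}. Estimates of this
kind are well known \cite{BCN,CFMS}, and our proof combines familiar ideas.
Maximizing a weighted solution is a device from the proof of the
Krylov--Safonov theorem \cite{KS}. Deducing the interior Harnack inequality
from a regularity estimate and the spreading of positivity is the approach of
E.~DiBenedetto \cite{DiB} and of H.~Luiro, M.~Parviainen and E.~Saksman
\cite{LPS}. Barriers modelled on the Poisson kernel were used by J.~Serrin
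\cite{Serrin}. The point here is that, with such a barrier, the argument does
not depend on the distance to $\partial\Om$, so the boundary needs no separate
treatment.

\medskip

The second theorem involves the growth condition
\begin{equation}\label{eq:growth}
\sup_\Om c<\infty,\qquad
\limsup_{x\in\Om,\ |x|\to\infty}\frac{|a_{ij}(x)|}{|x|^2}<\infty,\qquad
\limsup_{x\in\Om,\ |x|\to\infty}\frac{b(x)\cdot x}{|x|^2}<\infty.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.6]{BR}}]\label{thm:MP}
Let $\Om$ be any domain.
\begin{enumerate}[(i)]
\item If \eqref{eq:growth} holds and $\la''>0$, then the MP holds.
\item If the MP holds, then $\la'\ge0$.
\end{enumerate}
\end{theorem}

In \cite{BR}, part (i) is proved by analyzing a sequence of penalized
supersolutions. We use a single supersolution, a weighted geometric mean. The
underlying inequality is the classical one behind the concavity of $\la$ with
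respect to $c$ (cf.\ \cite[Proposition 2.1]{BNV}). For other boundary
conditions, see S.~Nordmann \cite{Nordmann}.

\begin{theorem}[{\cite[Theorem 1.7]{BR}}]\label{thm:rel}
Let $\Om$ be smooth.
\begin{enumerate}[(i)]
\item If $L$ is self-adjoint with bounded $a_{ij}$, then $\la=\la'$.
\item In all cases, $\la'\le\la$.
\item If \eqref{eq:growth} holds, then $\la''\le\la'$.
\end{enumerate}
\end{theorem}

Part (ii) comes from the equation already used for Theorem \ref{thm:E}. It
takes the place of the logistic equation of \cite{BR}, and no principal
eigenfunction of a subdomain is needed. Parts (i) and (iii) essentially follow
\cite{BR} and are included for completeness. We mention that P.~Maillard and
O.~Tough \cite{MT} have interpreted $\la'$ and $\la''$ in terms of branching
processes, and have shown that the inequality in (iii) can be strict.

\section{Preliminary considerations}

\subsection{Smooth domains}

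We place the origin in $\Om$ and write $\Om_n$ for the connected component of
$\Om\cap B_n$ containing $0$. Let $\Om$ be smooth and $R>0$. Then
\begin{equation}\label{eq:exh}
\Om\cap B_R\subset\Om_n\quad\text{for all large }n.
\end{equation}
Indeed, $\ol\Om\cap\ol B_R$ is covered by finitely many bounded open sets $U$
such that $U\cap\Om$ is connected, and each $U\cap\Om$ is joined to $0$ by a
path in $\Om$.

For small $\delta>0$, the interior ball condition shows that each
$y\in\Om\cap B_R$ lies in a ball of radius $2\delta$ contained in $\Om$. Hence
\begin{equation}\label{eq:ball}
\forall y\in\Om\cap B_R,\quad\exists z:\qquad |z-y|=\delta,\quad
B_\delta(z)\subset\Om.
\end{equation}

Functions in $X$ are $C^1$ up to $\partial\Om$. We always extend them by zero,
which makes them locally Lipschitz in $\R^N$.

\subsection{Classical properties of elliptic operators}

The following textbook facts are all that we assume. They hold for any
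operator satisfying our hypotheses, with $\Om$ smooth in P.3 and P.4. The
Appendix explains how these precise forms follow from Chapter 9 of \cite{GT}.

\begin{itemize}
\item[P.1] ({\em Strong maximum principle}) If $w\in W^{2,N}_\loc(D)$ satisfies
$w\ge0$ and $Lw\le0$ in a domain $D\subset\Om$, then $w>0$ or $w\equiv0$.

\item[P.2] ({\em Comparison}) Let $c\le0$ and let $D\subset\Om$ be bounded and
open. If $w\in W^{2,N}_\loc(D)$, $Lw\le0$ and $\liminf w\ge0$ at every point of
$\partial D$, then $w\ge0$.

\item[P.3] ({\em Solvability}) If $c\le0$ and $h\in L^\infty(\Om_n)$, there is
$w\in W^{2,N}_\loc(\Om_n)\cap C^0(\ol\Om_n)$ such that $Lw=h$ in $\Om_n$ and
$w=0$ on $\partial\Om_n$.

\item[P.4] ({\em Local estimates}) Let $u\in W^{2,N}_\loc(\Om\cap B_{R+1})\cap
C^0(\ol\Om\cap B_{R+1})$ vanish on $\partial\Om\cap B_{R+1}$, and let
$1<p<\infty$. Then
\begin{equation}\label{eq:W2p}
\|u\|_{W^{2,p}(\Om\cap B_R)}\le
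C\sup_{\Om\cap B_{R+1}}\big(|u|+|Lu|\big).
\end{equation}
Moreover, for $u\in X$, $y\in\Om\cap B_R$ and $0<r\le R$,
\begin{equation}\label{eq:grad}
\sup_{\Om\cap B_{r/2}(y)}|\nabla u|\le
\frac Cr\sup_{\Om\cap B_r(y)}\big(|u|+r^2|Lu|\big).
\end{equation}
The constants do not depend on $u$, $y$, $r$.
\end{itemize}

\section{Existence of positive Dirichlet eigenfunctions}

In this section $\Om$ is smooth. It is assumed to be unbounded only in the
proof of Theorem \ref{thm:E}. We begin with the a priori bound.

\begin{lemma}\label{lem:H}
Let $0\le W\in L^\infty_\loc(\ol\Om)$ and $R\ge1$. There exist $n\in\N$ and
$C>0$ such that every nonnegative $u\in X$ with $|Lu|\le Wu$ in $\Om\cap B_n$
satisfies
$$\sup_{\Om\cap B_{R/2}}u\le Cu(0).$$
\end{lemma}

\begin{proof}
Fix $n$ such that $\Om\cap B_{R+2}\subset\Om_n$, and $\delta\le1/6$ such that
\eqref{eq:ball} holds. The operator $P:=L-(W+c^++1)$ has a negative zero order
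coefficient, and $Pu\le-u$ in $\Om_n$. The constants below depend only on $L$,
$\Om$, $W$ and $R$.

\smallskip
{\em Step 1:\, there are $K,\kappa>0$ such that, for $y\in\Om\cap B_R$ and
$0<\rho\le1$,}
\begin{equation}\label{eq:spread}
u(0)\ge\kappa\rho^Km,\qquad\text{where }\ m:=\min_{\ol B_\rho(y)}u.
\end{equation}
Take $z$ as in \eqref{eq:ball} and set
$$q(x):=\frac{\delta^2-|x-z|^2}{2\delta|x-y|^2}
=\frac{(x-y)\cdot(z-y)}{\delta|x-y|^2}-\frac1{2\delta}.$$
In $B_\delta(z)$, where $s:=|x-y|<1$, we have
$$0<q\le s^{-1},\qquad|\nabla q|=s^{-2},\qquad|D^2q|\le Cs^{-3}.$$
Let $\alpha>0$ be the ellipticity constant of $L$ in $\Om\cap B_{R+1}$. Then
$$P(q^K)\ge q^{K-2}s^{-4}\big(\alpha K(K-1)-CK-C\big)\ge0
\quad\text{in }B_\delta(z),$$
for a large $K$ which does not depend on $y$. Now $q=0$ on
$\partial B_\delta(z)\setminus\{y\}$ and $\rho q\le1$ on $\partial B_\rho(y)$.
Therefore P.2 gives $u\ge m(\rho q)^K$ in $B_\delta(z)\setminus\ol B_\rho(y)$.
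Since $q\ge1/(6\delta)\ge1$ in $B_{\delta/2}(z)$, and $u\ge m$ in
$\ol B_\rho(y)$, we obtain
$$u\ge m\rho^K\quad\text{in }B_{\delta/2}(z).$$
The point $z$ lies in the compact set
$Z:=\{x\in\Om\cap\ol B_{R+1}:\dist(x,\partial\Om)\ge\delta\}$. Cover $Z$, once
and for all, by finitely many balls $B^i$ of radius $\delta/4$ centered in $Z$.
Let $w_i$ solve $Pw_i=-\mathbf 1_{B^i}$ in $\Om_n$, $w_i=0$ on $\partial\Om_n$.
By P.2 and P.1, $w_i>0$ in $\Om_n$. Some $B^i$ is contained in
$B_{\delta/2}(z)$, and for this index $Pu\le-u\le m\rho^KPw_i$ in $\Om_n$.
Hence $u\ge m\rho^Kw_i$ by P.2, and \eqref{eq:spread} holds with
$\kappa:=\min_iw_i(0)$.

\smallskip
{\em Step 2:\, conclusion.}\\
Let $M$ be the maximum of $(R-|x|)^Ku(x)$ over $\ol B_R$. We may suppose that
$M>0$, so that it is attained at some $y\in\Om\cap B_R$. Put $r:=(R-|y|)/2$.
Then $M=(2r)^Ku(y)$, and $u\le2^Ku(y)$ in $B_r(y)$ because $R-|x|\ge r$ there.
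By \eqref{eq:grad} and $|Lu|\le Wu$, the Lipschitz constant of $u$ in
$B_{r/2}(y)$ is at most $C_1u(y)/r$, where we can take $C_1\ge R$. Thus
$u\ge u(y)/2$ in $\ol B_\rho(y)$, with $\rho:=r/(2C_1)\le1$. Step 1 now yields
$$u(0)\ge\frac\kappa2\Big(\frac r{2C_1}\Big)^Ku(y)=\frac{\kappa M}{2(4C_1)^K}.$$
Since $u\le(2/R)^KM$ in $B_{R/2}$, the lemma follows.
\end{proof}

\begin{corollary}\label{cor:comp}
Let $0\le W\in L^\infty_\loc(\ol\Om)$, and let $u_n\in X$ be positive in $\Om$
with $|Lu_n|\le Wu_n$ in $\Om\cap B_n$. Then a subsequence of
$v_n:=u_n/u_n(0)$ converges, locally uniformly in $\ol\Om$ and weakly in every
$W^{2,p}_\loc(\ol\Om)$, to a function $v\in X$ which is positive in $\Om$.
\end{corollary}

\begin{proof}
The convergence follows from Lemma \ref{lem:H}, \eqref{eq:W2p} and a diagonal
extraction. The limit satisfies $v\ge0$, $v(0)=1$ and $(L-W)v\le0$, so it is
positive by P.1.
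\end{proof}

The approximate eigenfunctions are supplied by the next lemma.

\begin{lemma}\label{lem:aux}
Let $V\in L^\infty_\loc(\ol\Om)$ satisfy $V\ge2c^++1$, and let $f$ be
measurable with $0\le f\le1$, $f\not\equiv0$. There exists $u\in X$ such that
\begin{equation}\label{eq:aux}
Lu=V(u-1)^+-f,\qquad0<u\le2\quad\text{in }\Om.
\end{equation}
Moreover, $u\le\phi$ for every positive $\phi\in W^{2,N}_\loc(\Om)$ with
$L\phi\le-f$.
\end{lemma}

\begin{proof}
The equation can be written $(L-V)u=-V\min(u,1)-f$, and $c-V<0$. Starting from
$u^0:=0$, use P.3 to define $u^j$ by
$$(L-V)u^j=-V\min(u^{j-1},1)-f\ \text{ in }\Om_j,\qquad
u^j=0\ \text{ outside }\Om_j.$$
By induction and P.2, we have $0\le u^{j-1}\le u^j\le\psi$ for every positive
$\psi\in W^{2,N}_\loc(\Om)$ such that $L\psi\le V(\psi-1)^+-f$. Each $\phi$ as
in the statement is such a function. So is $\psi\equiv2$, because
$2c\le V-1\le V-f$. By \eqref{eq:exh} and \eqref{eq:W2p}, the increasing limit
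$u$ of the $u^j$ belongs to $X$ and solves the equation. Finally,
$(L-V)u\le-f$, so $u>0$ by P.1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
The inclusion $\mathcal E\subset(-\infty,\la]$ holds by the definition of $\la$.
After adding a constant to $c$, it remains to show that $\la\ge0$ implies
$0\in\mathcal E$.

For each $n\ge1$ there is then $\phi_n>0$ with $(L-\frac1n)\phi_n\le0$, which
we normalize by $\phi_n(0)=\frac1n$. Set
$$f_n:=\min\big(1,\tfrac1n\phi_n\big)\,\mathbf 1_{\Om\setminus B_n},\qquad
V:=2c^++1.$$
We have $f_n\not\equiv0$ because $\Om$ is unbounded, and
$(L-\frac2n)\phi_n\le-f_n$. Lemma \ref{lem:aux}, applied to $L-\frac2n$ and
$f_n$, gives $u_n\in X$ such that $0<u_n\le\phi_n$ in $\Om$ and
$$Lu_n=\tfrac2nu_n+V(u_n-1)^+\quad\text{in }\Om\cap B_n.$$
In particular, $|Lu_n|\le(V+2)u_n$ there. By Corollary \ref{cor:comp}, a
subsequence of $v_n=u_n/u_n(0)$ converges to a positive $v\in X$. Since
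$u_n(0)\le\frac1n$, along this subsequence $u_n\to0$ locally uniformly. Hence,
on any bounded part of $\Om$, we have $Lv_n=\frac2nv_n$ for large $n$. In the
limit, $Lv=0$.
\end{proof}

\section{Maximum principle}

\begin{proof}[Proof of Theorem \ref{thm:MP}]
(i) Let $u$ satisfy the conditions of Definition \ref{def:MP}. As $\la''>0$,
there are $\lambda>0$ and $\phi$ with $\inf\phi>0$ and $L\phi\le-\lambda\phi$.
Multiplying $\phi$ by a constant, we may assume that $u\le\phi$. By
\eqref{eq:growth}, the function $\chi:=1+|x|^2$ satisfies $L\chi\le C\chi$ for
some $C>0$. For $\theta\in(0,1)$, put
$$\psi:=\phi^{1-\theta}\chi^\theta.$$
Then $\psi\in W^{2,N}_\loc(\Om)$, since $\phi$ is continuous and
$\nabla\phi\in L^{2N}_\loc(\Om)$. With $\zeta:=\log(\phi/\chi)$, we compute
$$\frac{L\psi}\psi=(1-\theta)\frac{L\phi}\phi+\theta\frac{L\chi}\chi
-\theta(1-\theta)a_{ij}\partial_i\zeta\,\partial_j\zeta
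\le-(1-\theta)\lambda+\theta C.$$
Fix $\theta$ so small that the right-hand side is negative. The quotient
$u^+/\psi\le(u^+/\chi)^\theta$ tends to $0$ on $\partial\Om$ and at infinity.
If $u$ were positive somewhere, $u/\psi$ would thus attain a maximum $k>0$ in
$\Om$. The function $k\psi-u\ge0$ would vanish at an interior point and satisfy
$L(k\psi-u)<0$, which is impossible by P.1.

(ii) If $\la'<0$, Definition \ref{def:l} provides a bounded positive function
$\phi$ with $L\phi\ge0$ which tends to $0$ on $\partial\Om$. So the MP fails.
\end{proof}

\begin{remark}
The proof of (i) uses only that $u\le\phi$, that $L\chi\le C\chi$, and that
$u^+/\chi\to0$ on $\partial\Om$ and at infinity. It therefore also gives the
version for unbounded subsolutions in \cite[Theorem 4.2]{BR}. If
$u^+=o(|x|^\sigma)$ and \eqref{eq:growth} holds, take
$\chi=(1+|x|^2)^{\sigma/2}$. If $u^+=o(e^{\sigma|x|})$ and $c$, $a_{ij}$,
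$b\cdot x/|x|$ are bounded above, take $\chi=\exp(\sigma\sqrt{1+|x|^2})$.
\end{remark}

\section{Relations between the three eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm:rel} part (ii)]
After adding a constant to $c$, it suffices to show that $\la<0$ implies
$\la'\le0$. Fix a ball $B$ with $\ol B\subset\Om_1$, and let $u_n$ be given by
Lemma \ref{lem:aux} with $V=2c^++1$ and $f=\frac1n\mathbf 1_B$. Let $w$ be the
positive solution of $(L-V)w=-\mathbf 1_B$ in $\Om_1$, $w=0$ on
$\partial\Om_1$. By P.2, $u_n\ge w/n$ in $\Om_1$. Hence
$$|Lu_n|\le\Big(V+\frac1{\min_{\ol B}w}\Big)u_n\quad\text{in }\Om.$$
By Corollary \ref{cor:comp}, along a subsequence, $v_n=u_n/u_n(0)$ converges to
a positive $v\in X$ and $u_n(0)\to t\in[0,2]$.

If $t=0$, then $u_n\to0$ locally uniformly. On any bounded part of $\Om$,
\eqref{eq:aux} then gives $Lv_n\le0$ for large $n$. Thus $Lv\le0$, which
contradicts $\la<0$. So $t>0$, and $u:=tv=\lim u_n\in X$ satisfies $0<u\le2$
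and $Lu=V(u-1)^+\ge0$. This shows that $\la'\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel} part (iii)]
If $\lambda<\la''$, the MP holds for $L+\lambda$ by Theorem \ref{thm:MP}. Hence
$\lambda$ does not belong to the set defining $\la'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel} part (i)]
Let $(\mu,\psi)$ be admissible in the definition of $\la$, and let
$(\lambda,\phi)$ be admissible in that of $\la'$. In view of part (ii), it is
enough to prove that $\mu\le\lambda$. Let $w\in H^1(\Om)\cap L^\infty(\Om)$
have compact support in $\Om$. Testing $(L+\mu)\psi\le0$ against $w^2/\psi$,
and using Picone's inequality, we get
$$\int_\Om(c+\mu)w^2\le\int_\Om a\nabla\psi\cdot\nabla(w^2/\psi)
\le\int_\Om a\nabla w\cdot\nabla w.$$
Choose $w=\phi_t\eta$, where $\phi_t:=(\phi-t)^+$, $\eta:=(e^{-\e|x|}-s)^+$ and
$t,s,\e>0$. Then
$$a\nabla w\cdot\nabla w=a\nabla\phi\cdot\nabla(\phi_t\eta^2)
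+\phi_t^2\,a\nabla\eta\cdot\nabla\eta.$$
Testing $(L+\lambda)\phi\ge0$ against $\phi_t\eta^2$ therefore gives
$$\int_\Om(c+\mu)\phi_t^2\eta^2\le\int_\Om(c+\lambda)\phi\phi_t\eta^2
+A\e^2\int_\Om\phi^2e^{-2\e|x|},$$
where $A$ bounds the eigenvalues of $a$. The last integral is finite because
$\phi$ is bounded. Let $t\to0$, cancel the terms containing $c$, and then let
$s\to0$. We find $\mu-\lambda\le A\e^2$, and $\e$ is arbitrary.
\end{proof}

\appendix

\section{Classical results in bounded domains}

All numbered results quoted here are from \cite{GT}; for $N=1$ they are
elementary. Property P.1 is the strong maximum principle, Theorem 9.6, applied
to $L-c^+$. Property P.2 follows from the same theorem.

Property P.3 is contained in Theorem 9.30. In our situation it has a direct
proof, because $\partial\Om_n\subset\partial\Om\cup\partial B_n$, so that each
$\xi\in\partial\Om_n$ has an exterior tangent ball $B_s(x_*)$. Solve the
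problem in smooth domains exhausting $\Om_n$ (Theorem 9.15). By P.2, the
solutions are bounded in absolute value by the usual barrier
$A(s^{-\sigma}-|x-x_*|^{-\sigma})$, with $\sigma$ and $A$ large. By the
interior estimate (Theorem 9.11), a subsequence converges to a solution in
$\Om_n$, and the barrier shows that it tends to $0$ at $\xi$.

Estimate \eqref{eq:W2p} consists of the interior and boundary $L^p$ estimates,
Theorems 9.11 and 9.13, together with Lemma 9.16. There is no need to know
beforehand that $u$ is of class $W^{2,p}$ up to the boundary. To see this, take
a small $C^{1,1}$ domain $D\subset\Om$ that coincides with $\Om$ near a given
point $\xi\in\partial\Om$. Approximate $u|_{\partial D}$ uniformly by smooth
functions $g_k$ vanishing in a fixed neighborhood of $\xi$. Solve
$(L-c)u_k=(L-c)u$ in $D$, $u_k=g_k$ on $\partial D$, by Theorem 9.15. Then
$u_k\to u$ uniformly by P.2, and the bound of Theorem 9.13 for $u_k$ near $\xi$
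passes to the limit.

Estimate \eqref{eq:grad} is the rescaled form of the same estimates. Flatten
$\partial\Om\cap\ol B_{2R}$ by finitely many $C^{1,1}$ charts, dilate small
balls and half-balls to unit size, and use the embedding
$W^{2,p}\subset C^1$ for $p>N$. The constant is uniform because these dilations
preserve the ellipticity constants, and worsen neither the bounds on the
coefficients nor the modulus of continuity of the $a_{ij}$.

\end{document}
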